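\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{A Short Proof of Finiteness for Fano Divisorial Polytopes over a Fixed Base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ilten, Mishna and Trainor proved that a lattice polytope is the base of only finitely many Fano combinatorial divisorial polytopes, up to equivalence. We give a short and self-contained proof, which rests on splitting each function into a linear part and a non-negative part. The same splitting gives short proofs of their classification in dimension two and of their bound of eight functions in dimension three. We also give a four-dimensional example with 24 functions, which exceeds the bound they conjectured.
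\end{abstract}
\maketitle

\section{Introduction}
Reflexive polytopes encode Gorenstein Fano toric varieties. For a normal variety on which a torus $T$ acts effectively with general orbits of codimension one, a \emph{complexity-one $T$-variety}, the polytope is replaced by a collection of concave functions. Let $M\neq 0$ be a lattice. We regard the elements of its dual $M^*$ as linear functions on $M_\RR=M\otimes\RR$.

\begin{defn}[{\cite[Definition 1.1]{IMT}}]\label{def:cdp}
Let $\Box\subset M_\RR$ be a full-dimensional lattice polytope. A \emph{combinatorial divisorial polytope} (CDP) with \emph{base} $\Box$ is a tuple $\Psi=(\Psi_1,\dots,\Psi_n)$ of concave piecewise-affine functions $\Box\to\RR$ whose graphs have their vertices in $M\times\ZZ$, and whose sum is positive on the interior $\Box^\circ$. Its \emph{dimension} is $\dim\Box+1$.
\end{defn}

The counterparts of reflexive polytopes are the \emph{Fano} CDPs, which go back to Ilten and S\"u\ss{} \cite{IS17}. Their definition, and that of \emph{equivalence}, are recalled in \S\ref{sec:fano}. A CDP is called \emph{toric} if its equivalence class has a member with $n\leq 2$.

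\subsection{Main results}
The purpose of this note is to give a simpler proof of the following theorem of Ilten, Mishna and Trainor \cite[Main Theorem 1]{IMT}.

\begin{mainthm}[Theorem \ref{thm:finite}]\label{main:1}
For every lattice polytope $\Box$, the Fano CDPs with base $\Box$ fall into finitely many equivalence classes.
\end{mainthm}

After a change of sign and a translation, a Fano CDP becomes a tuple of convex functions with $g_1+\dots+g_n\leq 2$. The Fano condition makes the constant term of each affine piece of $g_i$ non-negative. Hence $g_i=\ell_i+h_i$ with $\ell_i$ linear and $h_i\geq0$, and
\[
(\ell_1+\dots+\ell_n)+h_1+\dots+h_n\leq 2 .
\]
Since the origin is interior to $\Box$, an upper bound for a linear function on $\Box$ gives a lower bound as well. So this one inequality bounds $\sum\ell_i$ and all the $h_i$, and integrality then bounds $n$.

The splitting also gives short proofs of the other two main theorems of \cite{IMT}.

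\begin{mainthm}[Theorem \ref{thm:2d}]\label{main:2}
The non-toric Fano CDPs of dimension two form exactly $34$ equivalence classes.
\end{mainthm}

\begin{mainthm}[Theorem \ref{thm:3d}]\label{main:3}
Every equivalence class of Fano CDPs of dimension three has a member with at most eight functions.
\end{mainthm}

Conjecture 6.6 of \cite{IMT} predicts that $2^d$ functions suffice in dimension $d$. Example \ref{ex:24} shows that this fails for $d=4$. We do not address the finiteness conjecture in fixed dimension \cite[Conjecture 1.2]{IMT}.

\subsection{Geometric interpretation and earlier work}
Assigning distinct points of $\PP^1$ to the functions of a CDP produces a polarized complexity-one $T$-variety \cite{IS11}. The Fano CDPs produce the anticanonically polarized Fano varieties with canonical Gorenstein singularities \cite[Theorem 3.5]{IS17}. Main Theorem \ref{main:1} thus says that finitely many families of such varieties share a given moment polytope. The $\KK^*$-surfaces of Main Theorem \ref{main:2} were first classified by Huggenberger \cite{Hug}, using Cox rings. Charton, Sabatini and Sepe \cite{CSS} prove a symplectic analogue of Main Theorem \ref{main:1} for monotone tall complexity-one spaces. Our proofs use none of these results.

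The only earlier proof of Main Theorem \ref{main:1} that we know is the one in \cite[\S\S3--4]{IMT}. It bounds $n$ through a series of lemmas on the behaviour of the functions along rays and coordinate axes. For fixed $n$ it then fixes a subdivision of $\Box$ for each function, uses toric resolution of singularities to find a lattice basis adapted to a common region of linearity, and derives upper and lower bounds in four successive steps. The splitting replaces all of these stages.

Three elementary ingredients are kept from \cite{IMT}: discarding integral linear functions, shearing all functions but one, and counting the possible vertices of a bounded graph. Lemma \ref{lem:count} is a variant of their summation over two opposite points \cite[Lemma 3.8]{IMT}. Casagrande \cite{Cas} used a similar double count, over a positive relation among lattice points, to bound the number of vertices of a simplicial reflexive polytope.

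\subsection{Outline of the article}
We fix definitions in \S\ref{sec:fano}, introduce the splitting in \S\ref{sec:bounds}, and prove Main Theorem \ref{main:1} in \S\ref{sec:finite}. The applications to dimensions two and three follow in \S\ref{sec:2d} and \S\ref{sec:3d}.

\section{Fano CDPs}\label{sec:fano}

\subsection{Equivalence of CDPs}
As in \cite[\S2.1]{IMT}, equivalence is generated by the following operations:
\begin{itemize}
\item inserting or deleting a zero function, and reordering the functions;
\item transporting $\Box$ and the $\Psi_i$ by an affine automorphism of $M$;
\item \emph{translation}: adding to the $\Psi_i$ integers whose sum is zero;
\item \emph{shearing}: adding to the $\Psi_i$ elements $v_i\in M^*$ whose sum is zero.
\end{itemize}
In \cite{IMT} the $v_i$ are multiples of a single element of $M^*$. Composing such shears gives the ones above.

\subsection{The Fano condition}
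A facet of $\Box$, or of a graph in $M_\RR\times\RR$, is \emph{at height one} if some integral linear function is identically $1$ on it.

\begin{defn}[{\cite[Definition 2.3]{IMT}}]\label{def:fano}
Call a CDP \emph{centered} if there are integers $a_1,\dots,a_n$ such that
\begin{enumerate}
\item $0\in\Box^\circ$;
\item $a_1+\dots+a_n=-2$;
\item\label{it:height} each $\Psi_i+a_i+1$ is positive at $0$, and all facets of its graph are at height one;
\item\label{it:facet} $\sum\Psi_i$ vanishes on every facet of $\Box$ which is not at height one.
\end{enumerate}
A CDP is \emph{Fano} if it is equivalent to a centered one.
\end{defn}

\subsection{Normalization}
For a centered CDP we work with the convex functions $g_i=-\Psi_i-a_i$, which determine $\Psi$ up to translation. Their sum is $G=2-\sum\Psi_i$, so
\begin{equation}\label{eq:G}
G\leq 2\ \text{ on }\Box,\qquad G<2\ \text{ on }\Box^\circ .
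\end{equation}
A \emph{piece} of a piecewise-affine function is an affine function which agrees with it on a non-empty open set. A convex piecewise-affine function is the maximum of its pieces, and distinct pieces have distinct linear parts.

\begin{lemma}\label{lem:pieces}
Condition \eqref{it:height} of Definition \ref{def:fano} holds if and only if every piece of every $g_i$ has the form
\[
\frac{v}{m}+1-\frac1m,\qquad v\in M^*,\quad m\in\ZZ_{>0}.
\]
\end{lemma}
\begin{proof}
We have $\Psi_i+a_i+1=1-g_i$. A facet of the graph of this function is at height one exactly when it lies in a hyperplane $\{(u,t)\mid v(u)+mt=1\}$ with $(v,m)\in M^*\times\ZZ$. Here $m\neq0$, as the facet is not vertical, so the corresponding piece of $1-g_i$ is $(1-v)/m$. The value $1-g_i(0)$ is the least of the numbers $1/m$, and is positive exactly when every $m$ is.
\end{proof}

In particular, a shear of a centered CDP is centered. Call $g_i$ \emph{trivial} if it lies in $M^*$. If $n\geq2$ and $g_i$ is trivial, a shear and a translation make $\Psi_i=0$ and $a_i=0$, and we can delete $\Psi_i$. So every Fano CDP is equivalent to a centered one in which $n=1$ or no $g_i$ is trivial. We call such a CDP \emph{normalized}.

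\section{A Bound on the Number of Functions}\label{sec:bounds}
Let $\Psi$ be centered. For each $i$ choose any piece of $g_i$, and write it as $\ell_i+1-1/m_i$ with $m_i\ell_i\in M^*$, as in Lemma \ref{lem:pieces}. Put $h_i=g_i-\ell_i$ and $\ell=\ell_1+\dots+\ell_n$. By convexity and \eqref{eq:G}, on $\Box$ we have
\begin{equation}\label{eq:key}
h_i\geq 1-\frac1{m_i}\geq0\qquad\text{and}\qquad \ell+h_1+\dots+h_n\leq2 .
\end{equation}
We say that points $u_1,\dots,u_k$, not necessarily distinct, \emph{surround the origin} if it lies in the interior of their convex hull.

\begin{lemma}\label{lem:count}
If $u_1,\dots,u_k\in\Box\cap M$ surround the origin, then at most $2k-\ell(u_1+\dots+u_k)$ of the $g_i$ are non-trivial.
\end{lemma}
\begin{proof}
By \eqref{eq:key}, the numbers $h_i(u_j)$ are non-negative and their total is at most $2k-\ell(u_1+\dots+u_k)$. It therefore suffices to show that $\sum_jh_i(u_j)\geq1$ when $g_i$ is non-trivial.

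If $m_i\geq2$, this holds because $h_i\geq1/2$ and $k\geq2$. If $m_i=1$, the chosen piece is $\ell_i\in M^*$, so $g_i$ has another piece $v/m+1-1/m$. The non-zero element $v-m\ell_i$ of $M^*$ is positive at some $u_j$, hence at least $1$ there. Thus $h_i(u_j)\geq 1/m+1-1/m=1$.
\end{proof}

\section{Finiteness over a Fixed Base}\label{sec:finite}

\begin{thm}\label{thm:finite}
For every lattice polytope $\Box$, the Fano CDPs with base $\Box$ fall into finitely many equivalence classes.
\end{thm}
\begin{proof}
Such a CDP is equivalent to a normalized one with base $\phi(\Box-p)$, where $\phi\in\mathrm{GL}(M)$ and $p\in\Box^\circ\cap M$. Applying $\phi^{-1}$ keeps it normalized, and there are finitely many $p$. So it is enough to consider normalized CDPs with a fixed base $\Box$, where $0\in\Box^\circ$.

Choose $r>0$ with $-\Box\subset r\Box$. By \eqref{eq:key} we have $\ell\leq2$ on $\Box$. Linearity gives $\ell\geq-2r$ on $\Box$, and then \eqref{eq:key} gives $0\leq h_i\leq 2+2r$. Lemma \ref{lem:count}, applied to the $k$ vertices of $\Box$, gives $n\leq k(2+2r)$.

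Fix a basis of $M^*$, and shear so that $\ell_1,\dots,\ell_{n-1}$ have coordinates in $[0,1)$. This changes neither $\ell$ nor the $h_i$. Now $\ell_n=\ell-\ell_1-\dots-\ell_{n-1}$ is bounded as well, so $|g_i|=|\ell_i+h_i|\leq C$ on $\Box$ for all $i$, with $C$ independent of the CDP. Each $g_i$ is determined by the vertices of its graph, which are lattice points of $\Box\times[-C,C]$. Hence there are finitely many possible tuples $(g_1,\dots,g_n)$.
\end{proof}

\section{Two-Dimensional Fano CDPs}\label{sec:2d}
For an integer $L\geq2$, consider the following functions on $[0,L]$, where $m$ and $c$ are integers:
\begin{equation}\label{eq:shapes}
\begin{aligned}
A_m&=\min\{x/m,\,1\}&&(1\leq m\leq L),\\
B_m&=x/m&&(1<m<L,\ m\mid L),\\
C_c&=\min\{x,\,1-c(x-1)\}\quad&&(c\geq1).
\end{aligned}
\end{equation}

\begin{thm}\label{thm:2d}
There are exactly $34$ equivalence classes of non-toric Fano CDPs of dimension two. They are represented by the CDPs $(f_1,\dots,f_{n-1},f_n-(n-2)x)$ with base $[0,L]$, where the multiset $\{f_1,\dots,f_n\}$ is one of those in Table \ref{tab}.
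\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{c|c|l|c}
$L$&$n$&$f_1,\dots,f_n$ (repetition allowed)&Classes\\ \hline
2&3&three of $A_1,A_2$&4\\
2&3&$C_1$ and two of $A_1,A_2$&3\\
2&4&four of $A_1,A_2$, not all $A_2$&4\\
3&3&three of $A_1,A_2,A_3$, not all $A_3$&9\\
4&3&$B_2$ and two of $A_1,\dots,A_4$, not both $A_4$&9\\
6&3&$B_2$, $B_3$ and one of $A_1,\dots,A_5$&5
\end{tabular}
\medskip
\caption{The non-toric Fano CDPs of dimension two}\label{tab}
\end{table}

We follow the route of \cite[\S5]{IMT}: locate one endpoint of the base, list the possible functions, and evaluate at the other endpoint. Treating all $n$ functions alike makes the enumeration short enough to give in full. Let $M=\ZZ$, with coordinate $u$, and let $\Psi$ be normalized and non-toric, so that $n\geq3$.

\begin{lemma}\label{lem:end}
After a reflection if necessary, $-1$ is an endpoint of $\Box$, and the $g_i(-1)$ are integers with sum $2$.
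\end{lemma}
\begin{proof}
We claim that $\lfloor g_i(-1)\rfloor+\lfloor g_i(1)\rfloor\geq1$. The left side does not change if an element of $M^*$ is added to $g_i$. If $m_i=1$, we may thus replace $g_i$ by $h_i\geq 0$, which is at least $1$ at one of $\pm1$ by the proof of Lemma \ref{lem:count}. If $m_i\geq2$, the slope of $\ell_i$ is not an integer, because the graph of the chosen piece contains a lattice point. We may then assume that this slope lies in $[1/m_i,1-1/m_i]$, which gives $g_i(1)\geq1$ and $g_i(-1)\geq0$. This proves the claim.

As $n\geq3$, we get $\sum_i\lfloor g_i(u)\rfloor\geq2$ for one of $u=\pm1$, say $u=-1$. Now apply \eqref{eq:G}.
\end{proof}

In the coordinate $x=u+1$ the base is $[0,L]$ with $L\geq2$. Regard $f_i=1-g_i+(1-g_i(-1))u$ as a function of $x$. It vanishes at $x=0$ and differs from $\Psi_i$ by an integral affine function. By Lemma \ref{lem:end},
\[
E:=f_1+\dots+f_n-(n-2)x=2-G=\textstyle\sum\Psi_i .
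\]
So $\Psi$ is equivalent to $(f_1,\dots,f_{n-1},f_n-(n-2)x)$, and Definitions \ref{def:cdp} and \ref{def:fano} give
\begin{equation}\label{eq:E}
E\not\equiv0,\qquad E(L)\geq0,\qquad E(L)=0\ \text{ if }L>2 .
\end{equation}

\begin{lemma}\label{lem:shapes}
Each $f_i$ is one of the functions \eqref{eq:shapes}.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:pieces}, the pieces of $f_i$ have the form $(1+b(x-1))/m$ with $b\in\ZZ$ and $m\in\ZZ_{>0}$. The leftmost one vanishes at $x=0$, so it is $x/m$. The others are positive at $x=0$ by concavity, so they have $b\leq0$. A piece with $b=0$ is the constant $1$, since the vertices of the graph are integral. If no piece has $b<0$, then $f_i$ is therefore some $A_m$ or $B_m$; the function $x$ is excluded because $g_i$ is non-trivial.

Otherwise, the first decreasing facet starts at a lattice point $(x_0,t)$ with $x_0,t\geq1$. The equation $mt=1+b(x_0-1)$ for that facet forces $x_0=t=1$. Every piece has value $1/m\geq f_i(1)=1$ at $x=1$, so all pieces pass through $(1,1)$. Hence $f_i$ is some $C_c$.
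\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2d}]
We have seen that every class comes from $n\geq3$ functions \eqref{eq:shapes} satisfying \eqref{eq:E}. Conversely, for such functions $E$ is concave with $E(0)=0$, hence positive on $(0,L)$. So $(f_1,\dots,f_{n-1},f_n-(n-2)x)$ is a CDP. It is centered in the coordinate $u$, with $a_1=\dots=a_{n-1}=-1$ and $a_n=n-3$.

We now solve \eqref{eq:E}. The values of $A_m$, $B_m$, $C_c$ at $L$ are $1$, $L/m$, $1-c(L-1)$. All are at most $L/2$, so $n\leq4$. For $L=2$ there is no $B_m$, and the condition $\sum f_i(2)\geq2(n-2)$, together with $E\not\equiv0$, gives the first three rows of the table.

Let $L>2$. As $E(0)=E(L)=0$, the condition $E\not\equiv0$ says that some $f_i$ is not affine. This rules out $n=4$, which would force every $f_i$ to be $B_2$. So $n=3$ and $\sum f_i(L)=L$. No $f_i(L)$ can be negative, so no $C_c$ occurs. The non-affine function is then some $A_m$, and the other two values at $L$ are proper divisors $p\leq q$ of $L$ with $p+q=L-1$. If $L=3$, then $p=q=1$. If $L>3$, then $q>L/3$, so $q=L/2$ and $p$ divides $L=2p+2$. Thus $(L,p,q)$ is $(3,1,1)$, $(4,1,2)$ or $(6,2,3)$, giving the last three rows.

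Finally, equivalence preserves $L$ and, up to the reflection $x\mapsto L-x$, the multiset of non-zero classes of the functions modulo integral affine functions. The functions \eqref{eq:shapes} and the function $x$ have distinct classes, since they all vanish at $0$ and take a value in $(0,1]$ at $1$. So the entries of the table are non-toric, and only the reflection could identify two of them. For $L=2$ the reflection fixes each class. For $L>2$ each entry contains some $A_m$ with $m<L$, whose mirror image has slopes $0,-1/m$ and breaks at $L-m$. It could only match $A_{L-m}$, which has slopes $1/(L-m),0$. These slopes agree modulo $\ZZ$ only if $m=L-m=1$, which is impossible.
\end{proof}

\section{Three-Dimensional Fano CDPs}\label{sec:3d}

\begin{thm}\label{thm:3d}
A normalized Fano CDP whose base is a polygon has at most $8$ functions.
\end{thm}

We apply Lemma \ref{lem:count} to at most four points.

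\begin{lemma}\label{lem:polygon}
Let $\Box$ be a lattice polygon with $0\in\Box^\circ$. There are points $u_1,\dots,u_k\in\Box\cap M$ surrounding the origin, with $k\leq4$, whose sum is a non-negative multiple of a point of $\Box^\circ\cap M$.
\end{lemma}
\begin{proof}
Suppose first that $\pm e\in\Box$ for some primitive $e\in M$, and take coordinates $(x,y)$ with $e=(1,0)$. Let $z$ be a vertex of $\Box$ with $y$-coordinate $b\geq1$. If $b\geq2$, the triangle with vertices $\pm e,z$ meets the line $y=1$ in a segment of length $2-2/b\geq1$. So in any case $\Box$ contains a lattice point $z^+$ with $y=1$, and likewise a lattice point $z^-$ with $y=-1$. Replacing $e$ by $-e$ if necessary, write $z^++z^-=se$ with $s\geq0$. Take the points
\[
z^+,z^-,e,-e\quad(s=0),\qquad z^+,z^-,-e\quad(s=1),\qquad z^+,z^-,-e,-e\quad(s\geq2).
\]
They surround the origin. If $s\leq2$, their sum is zero. If $s>2$, it is $(s-2)e$, and $e\in\Box^\circ$ because $se/2\in\Box$.

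Suppose now that there is no such $e$. The origin lies in a triangle spanned by vertices $u_1,u_2,u_3$ of $\Box$, and by assumption it is not on an edge of this triangle. After relabelling, $-u_3=\alpha u_1+\beta u_2$ with $0<\alpha,\beta\leq1$. Since $-u_3\notin\Box$, we have $\alpha+\beta>1$. The coefficients in $u_1+u_2+u_3=(1-\alpha)u_1+(1-\beta)u_2$ are thus non-negative with sum less than $1$, so this point lies in $\Box^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3d}]
Take points as in Lemma \ref{lem:polygon}, with sum a non-negative multiple of $w\in\Box^\circ\cap M$. By Lemma \ref{lem:count}, it suffices to choose the pieces so that $\ell(w)\geq0$. We may assume $w\neq0$.

As in the last case of the proof of \cite[Theorem 6.1]{IMT}, consider the boundary point $p=\lambda w$ with $\lambda>1$. A facet of $\Box$ through $p$ is not at height one, since $v(p)=1$ with $v\in M^*$ would give $0<v(w)<1$. So $G(p)=2$ by condition \eqref{it:facet} of Definition \ref{def:fano}. For each $i$ choose a piece which agrees with $g_i$ at $p$. The sum $\ell+c$ of these pieces satisfies $\ell(p)+c=2$ and $c\leq G(0)<2$. Hence $\ell(w)>0$.
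\end{proof}

The bound is attained on the polygon $|x|+|y|\leq1$, as in \cite[Example 3.10]{IMT}. Take for the $g_i$ four copies each of $\max\{0,x\}$ and $\max\{0,y\}$, and add $-2x-2y$ to one of them, so that $G=2|x|+2|y|$. In the next dimension, the conjectured bound of $16$ functions fails.

\begin{ex}\label{ex:24}
Let $M=\ZZ^3$ and
\[
\Box=\{(x,y,z)\mid x\geq-1,\ y\geq-1,\ 3x+2y+6|z|\leq1\}.
\]
This is the simplex with vertices $(1,-1,0)$, $(-1,2,0)$ and $(-1,-1,\pm1)$. Its facets are at height one, and the plane $z=0$ cuts it into two lattice simplices. Put
\[
g_1=\dots=g_{23}=\max\{0,z\},\qquad g_{24}=\max\{0,z\}+6x+4y-12z .
\]
The graphs have integral vertices, all pieces lie in $M^*$, and $G=2(3x+2y+6|z|)<2$ on $\Box^\circ$. By Lemma \ref{lem:pieces}, for any integers $a_i$ with sum $-2$, the functions $\Psi_i=-g_i-a_i$ form a Fano CDP of dimension four. Equivalence preserves the number of non-affine functions, so every equivalent CDP has at least $24$ functions.

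Lemma \ref{lem:count} is sharp here: the four vertices, taken with multiplicities $6,4,1,1$, give $k=12$ points with sum zero.
\end{ex}

\end{document}
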